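\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\G{{\mathbb G}_{\rm m}}
\def\X{{\mathcal X}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\gr{{\rm gr}}
\def\Pic{{\rm Pic}}
\def\dv{{\rm div}\,}
\def\wt#1{\widetilde{#1}}
\def\prf{\noindent{\bf Proof.} }
\def\qed{\hfill$\blacksquare$\par\medskip}
\def\sq{\hfill$\square$}

\begin{document}

\begin{center}
{\Large\bf Birational classification of the variations\\[2mm] of $q$-Garnier system}

\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\noindent
{\bf Abstract.}
For transcendental $q$, we determine all birational equivalences among the time evolutions of the $q$-Garnier system of order at least four. The result holds for every direction, and more generally for all $(m,n)$ reductions of the $q$-KP hierarchy of order at least four. It gives a converse to the $q$-KP duality and the complete group of B\"acklund transformations. It also shows that the systems of Sakai and Suzuki are inequivalent, although they deform the same linear equation.

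\section{Introduction}

Sakai's $q$-Garnier system \cite{Sakai05} is a system of order $2N$ which governs deformations of a $2\times2$ linear $q$-difference equation. For $N=1$ it is the $q$-Painlev\'e VI equation \cite{JS96}. Its possible time evolutions form a lattice of rank $2N+3$. Nagao and Yamada \cite{NY17} found compact equations for four directions $T_1,\ldots,T_4$ of this lattice. They also proved that a $q$-Laplace transformation exchanges the linear problems of the $(m,n)$ and $(n,m)$ reductions of the $q$-KP hierarchy \cite{KNY1,KNY2}, and they identified $T_3$ with the direction of Suzuki's system \cite{Suzuki15,Suzuki17}. These evolutions were later embedded in birational actions of affine Weyl groups \cite{OS,MOT}.\footnote{Lax forms for such actions are given in \cite{Suzuki21}. For dimer models, the groups generated by spider moves and geometric $R$-matrices are computed in \cite{GI,GR}. These results concern transformations composed of prescribed moves.}

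All of these works construct equivalences. To our knowledge, it has remained open in order greater than two whether there are others, and so whether different directions give different equations.\footnote{In order two, the equivalence problem is studied through Sakai's surfaces \cite{Sakai01}. See \cite{DFS} for a recent treatment of non-conjugate translations.} We settle this question for transcendental $q$, with the following results.

\begin{itemize}
\item We list all birational maps which conjugate a nontrivial evolution of type $(m,n)$ to an evolution of type $(m',n')$ (Theorem \ref{thm:main}). The maps are not assumed to preserve a Lax pair or a symplectic form, and they may mix parameters with dependent variables. Such a map exists only if $\{m,n\}=\{m',n'\}$ and the two directions are related by an explicit finite group.

\item For the $q$-Garnier system with $N\ge2$, the symmetry of type $(A_{2N+1}+A_1+A_1)^{(1)}$ admits no enlargement. No nontrivial iterate of Suzuki's system is equivalent to an iterate of Sakai's. The directions $T_1,\ldots,T_4$ are pairwise inequivalent, except that $T_1$ and $T_2$ are equivalent for $N=2$ (Corollary \ref{cor:Gar}).
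\end{itemize}

The idea is to specialize an unknown equivalence to $q$ of large prime order. There the evolution becomes a translation on a nontrivial torsor under a Jacobian, and Torelli's theorem applies.\footnote{The product of shifted Lax matrices used for this purpose is the curvature of \cite{DV}. It was used in \cite{JR} to obtain integrals of a $q$-Painlev\'e equation at roots of unity. The view of time evolutions as modifications of modules over a noncommutative surface, including the case of torsion $q$, comes from \cite{OR,Rains}.}

The plan is as follows. In Section \ref{sec:sys}, we define the systems and state the classification. In Section \ref{sec:root}, we linearize them at roots of unity. In Section \ref{sec:proof}, we prove the classification. In Section \ref{sec:Gar}, we apply it to the $q$-Garnier system. Appendix \ref{app:curve} treats the generic spectral curve, and Appendix \ref{app:aut} shows that the transformations are well defined.

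\section{$q$-Painlev\'e systems of type $(m,n)$}\label{sec:sys}

In this section we describe all directions at once and state the main theorem.

\subsection{Notation}

For integers $m,n\ge2$, put
\[
d=\gcd(m,n),\quad m=dm_0,\quad n=dn_0,\quad g=\tfrac12(mn-m-n-d+2).
\]
Let $\Delta$ be the triangle with vertices $(0,0),(m,0),(0,n)$. Its set $\Delta^\circ$ of interior lattice points has $g$ elements. {\it We assume $g\ge2$ throughout.} This excludes only $(2,2)$, $(3,2)$, $(4,2)$, $(3,3)$ and their transposes.

Let $U(x)$ be the $n\times n$ matrix with $1$ on the superdiagonal, $x$ in position $(n,1)$, and $0$ elsewhere. The linear problem of \cite{KNY2,NY17} has the form
\begin{equation}\label{eq:A}
Y(qx)=A(x)Y(x),\qquad A=X_m\cdots X_1,\qquad X_i=D_i+D_i'U(x),
\end{equation}
where $D_i,D_i'$ are constant invertible diagonal matrices. Write $A=\sum_{i=0}^mA_iU^i$ with $A_i$ constant and diagonal. The parameters $\alpha_1,\ldots,\alpha_m$, $\beta_1,\ldots,\beta_n$, $\gamma_1,\ldots,\gamma_d$ are defined by
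\[
\det X_i(\alpha_i)=0,\qquad \beta_j=(A_0)_{jj},\qquad \gamma_k=\prod_{j\equiv k\ ({\rm mod}\ d)}(A_m)_{jj}.
\]
We write $p=(p_s)_{s\in S}=(\alpha_i;\beta_j^{-1};\gamma_k)$. The set $S$ of labels is the union of three {\it blocks} $S_\alpha,S_\beta,S_\gamma$, and we also use $\alpha_i,\beta_j,\gamma_k$ as names of labels. From $\det A$ we get $\prod_sp_s=(-1)^{mn}$.

Rescaling $x$ and $A$ multiplies $p$ by a vector which is constant on each block. Exactly one rescaling gives $\alpha_1=\beta_1=1$, and we always make this normalization.

Let $\X$ be the space of normalized tuples $(X_1,\ldots,X_m)$ modulo $X_i\mapsto G_{i+1}X_iG_i^{-1}$, where the $G_i$ are constant diagonal matrices and $G_{m+1}=G_1$. It is a split torus over $\Z$ of dimension $mn-1$, independent of $q$. This dimension accounts for $m+n+d-3$ parameters and $2g$ dependent variables. The lattice of directions is
\[
\Lambda=\Big\{\lambda\in\Z^S \Bigm| \sum_s\lambda_s=0\Big\}\Big/\big\{\lambda\ \mbox{constant on each block}\big\}.
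\]
Each class has a unique representative with $\lambda_{\alpha_1}=\lambda_{\beta_1}=0$. Hence $\Lambda$ is free of rank $m+n+d-3$.

\subsection{Time evolutions}

Let $k$ be a field and $q\in k^*$. By a {\it module} we mean a module $M$ over $k\langle x,y\rangle/(yx-qxy)$ with an increasing exhaustive filtration by finite dimensional subspaces $M_j$, zero for $j\ll0$, such that
\begin{enumerate}
\item[(i)] $xM_j\subset M_{j+n_0}$ and $yM_j\subset M_{j+m_0}$;
\item[(ii)] $x$ and $y$ are injective on $\gr M$, and $\dim\gr_jM=d$ for $j\gg0$.
\end{enumerate}
Then $M$ is free of rank $n$ over $k[x]$. Its {\it degree} is $\dim M_j-d(j+1)$ for $j\gg0$. The matrix (\ref{eq:A}) defines a module of degree $0$ with $k$-basis $e_1,e_2,\ldots$ by
\[
xe_j=e_{j+n},\qquad ye_i=\sum_{j=1}^nA_{ij}(x)e_j\ \ (i\le n),\qquad M_j=\langle e_1,\ldots,e_{d(j+1)}\rangle .
\]
The $\alpha_i$ are the eigenvalues of $x$ on $M/yM$, and the $\beta_j$ are those of $y$ on $M/xM$. The eigenvalues of $x^{-m_0}y^{n_0}$ on $\gr_jM$ $(j\gg0)$ are $q^{j+\kappa}\gamma_k$, where
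\[
\kappa=\sum_{a=0}^{n_0-1}\lfloor am_0/n_0\rfloor=\tfrac12(m_0-1)(n_0-1).
\]
We use these descriptions to define the parameters of any module. A module always comes with a labelling of its parameters by $S$. We only consider modules in which no ratio of two parameters of one block is a power of $q$.

\begin{lem}\label{lem:chart}
A module of degree $0$ comes, after rescaling, from at most one point of $\X$. In an algebraic family, coming from $\X$ is an open condition, and the point depends regularly on the module. \sq
\end{lem}

\prf
The first condition is $M_{-1}=0$. It is open, because for large $j$ and $a$ the space $M_{-1}$ is the kernel of $x^a:M_j\to M_{j+an_0}/M_{an_0-1}$, a map between spaces of equal dimension. Under this condition $\dim\gr_jM=d$ for all $j\ge0$.

The ordered eigenlines of $x^{-m_0}y^{n_0}$ refine the filtration to a complete flag $M^{(i)}$, with $\dim M^{(i)}=i$. The operators $x$ and $y$ shift this flag by $n$ and $m$. The space $M^{(n)}\simeq M/xM$ carries a second flag, formed by the sums of the eigenlines for $\beta_j,\ldots,\beta_n$. The second condition is that the two flags are opposite. Their intersections then determine $e_1,\ldots,e_n$ up to scalars, and the matrix of $y$ has the form $\sum_{i=0}^mA_iU^i$.

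The third condition is that a vector $v$ spanning $\ker A(\alpha_1)$ has no zero entry. Then $X_1(\alpha_1)v=0$ determines $X_1$ up to a left diagonal factor. Division gives $A=A'X_1+D$ with $D$ constant and diagonal, and $Dv=0$ forces $D=0$. We repeat this step with $A'$ and $\alpha_2$, and so on. All these conditions are necessary and open, and each step is regular.
\qed

For $s\in S$ we define a modification $E_s$. If $s=\alpha_i$, let $E_sM$ be the kernel of the projection of $M$ onto the $\alpha_i$-eigenline of $M/yM$, with the induced filtration. If $s=\beta_j$, use $M/xM$ in the same way. If $s=\gamma_k$, keep $M$ and replace $M_j$ by the kernel of its projection onto the $k$-th eigenline of $\gr_jM$.

Each $E_s$ lowers the degree by one. By $yx=qxy$, it replaces $p_s$ by $q^{-1}p_s$ and fixes the other parameters. The $E_s$ commute. Their products over $S_\alpha$, $S_\beta$ and $S_\gamma$ give $yM$, $xM$ and the shift of the filtration by one. The first two are isomorphic, up to rescaling, to the shifts by $m_0$ and $n_0$. Hence the $E_s$ are invertible, and
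\begin{equation}
T_\lambda=\prod_sE_s^{-\lambda_s},\qquad T_\lambda:\ p_s\mapsto q^{\lambda_s}p_s,
\end{equation}
depends only on the class $\lambda\in\Lambda$. This is the {\it time evolution in the direction $\lambda$}. It does not change $k(x)\otimes_{k[x]}M$. So the new matrix satisfies the usual compatibility condition $\overline A(x)B(x)=B(qx)A(x)$ with a rational matrix $B$.

\subsection{Equivalences}

We can permute the labels within each block. There are three further operations, each of which replaces $q$ by $q^{-1}$.
\begin{itemize}
\item The duality $\sigma$ of \cite{NY17} exchanges $x$ and $y$. It exchanges $(m,n)$ with $(n,m)$, and $S_\alpha$ with $S_\beta$. It inverts every $p_s$.
\item If $n=d$, the inversion $\iota$ replaces $A(x)$ by $x^{m_0}A(1/x)$. It exchanges $S_\beta$ with $S_\gamma$ and inverts every $p_s$.
\item The transposition $\tau$ replaces $A$ by ${}^tA$, keeping every $p_s$. Indeed ${}^tA$ again has the form (\ref{eq:A}) once the order of the basis is reversed. This reverses the order within each block, which we undo by relabelling.
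\end{itemize}

\begin{prop}\label{prop:good}
There is an open subscheme $\mathcal B\subset{\rm Spec}\,\Z[q^{\pm1}]$, containing the point $q=1$ of characteristic $0$, with the following property. The $T_\lambda$, the relabellings, $\sigma$, $\iota$ and $\tau$ are rational maps over $\mathcal B$, and they restrict to birational maps on every fibre. \sq
\end{prop}

The proof is in Appendix \ref{app:aut}. Note that $\mathcal B$ contains the generic point. For all large primes $\ell$ it contains $q=1$ over $\F_\ell$, and hence the primitive $\ell$-th roots of unity.

Let primes refer to a second type $(m',n')$. A {\it block bijection} $w:S\to S'$ is a bijection which maps blocks onto blocks. One exists if and only if $\{m,n\}=\{m',n'\}$. Let $\varepsilon(w)$ be the sign of the induced permutation of $\{\alpha,\beta,\gamma\}$.

Every $w$ is realized by a word in $\sigma$, $\iota$ and relabellings. We choose such a word, and compose it with $\tau$ if $\varepsilon(w)=-1$. The result is a birational map $\Phi_w:\X\dashrightarrow\X'$ which keeps $q$ and satisfies
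\begin{equation}\label{eq:Phi}
p'_{w(s)}=p_s^{\,\varepsilon(w)}\quad\mbox{up to rescaling}.
\end{equation}
We shall see that $\Phi_w$ does not depend on the chosen word.

\begin{thm}\label{thm:main}
Let $q\in\C$ be transcendental, let $g,g'\ge2$, and let $0\ne\lambda\in\Lambda$ and $\lambda'\in\Lambda'$. The birational maps $\varphi:\X\dashrightarrow\X'$ over $\C$ with $\varphi T_\lambda=T_{\lambda'}\varphi$ are exactly the maps
\[
\varphi=\Phi_wT_\nu,
\]
where $\nu\in\Lambda$ and $w$ is a block bijection with $\lambda'=\varepsilon(w)w\lambda$. \sq
\end{thm}

Let $W$ be the group of block bijections $S\to S$, acting on $\Lambda$ by $\lambda\mapsto\varepsilon(w)w\lambda$. It contains $\mathfrak S_m\times\mathfrak S_n\times\mathfrak S_d$ with index $6$ if $m=n$, with index $2$ if one of $m,n$ properly divides the other, and with index $1$ otherwise.

\begin{cor}\label{cor:group}
Let $q$ be transcendental. In the Cremona group ${\rm Bir}(\X)={\rm Bir}({\mathbb P}^{mn-1})$, the normalizer of $\{T_\nu\}_{\nu\in\Lambda}$ is $\Lambda\rtimes W$. The centralizer of $T_\lambda$, for $\lambda\ne0$, is $\Lambda\rtimes{\rm Stab}_W(\lambda)$. \sq
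\end{cor}

\section{The systems at roots of unity}\label{sec:root}

In this section $q$ is a primitive $\ell$-th root of unity, where $\ell=1$ or $\ell$ is a large prime. In particular $\ell$ is odd and prime to $mn$.

\subsection{Spectral curve}

The elements $\xi=x^\ell$ and $\eta=y^\ell$ are central. Let $f$ be the characteristic polynomial of $\eta$ on the free $k[x]$-module $M$. For the module of $A$ we have
\[
f=\det(\eta-\Psi(x)),\qquad \Psi(x)=A(q^{\ell-1}x)\cdots A(qx)A(x).
\]

\begin{lem}\label{lem:f}
We have
\begin{equation}\label{eq:f}
f=f_p(\xi,\eta)+\sum_{(i,j)\in\Delta^\circ}h_{ij}\xi^i\eta^j,
\end{equation}
where $f_p$ is supported on the boundary of $\Delta$. Its restrictions to the three sides are
\[
{\rm const}\cdot\prod_i(\xi-\alpha_i^\ell),\qquad \prod_j(\eta-\beta_j^\ell),\qquad \prod_k(\eta^{n_0}-\gamma_k^\ell\xi^{m_0}).
\]
\sq
\end{lem}

\prf
Since $y$ commutes with $\eta$ and conjugates $x$ to $qx$, the polynomial $f$ depends on $x$ only through $\xi$. The filtration bounds its weight, so its support lies in $\Delta$. The first two restrictions are read off from $M/y^\ell M$ and $M/xM$.

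The third is the characteristic polynomial of $\eta$ on $(\gr M)[x^{-1}]$. This is a sum of $d$ pieces of rank $n_0$, one for each $\gamma_k$. As $\ell$ is odd, $(x^{-m_0}y^{n_0})^\ell=\xi^{-m_0}\eta^{n_0}$. So the $k$-th piece is killed by $\eta^{n_0}-\gamma_k^\ell x^{\ell m_0}$, which is irreducible because $\gcd(n_0,\ell m_0)=1$.
\qed

We call $(p^\ell,h)$ the {\it spectral data}. Let $C$ be the curve $f=0$ in ${\mathbb P}(1,n_0,m_0)$. For generic data it is smooth of genus $g$. It has one boundary point $P_s$ for each $s\in S$. At $P_s$ the monomial $z_s=\xi$, $\eta^{-1}$ or $\xi^{-m_0}\eta^{n_0}$, according to the block, takes the value $p_s^\ell$. If $D_\alpha,D_\beta,D_\gamma$ denote the sums of the $P_s$ over the blocks, then
\begin{equation}\label{eq:div}
\dv\xi=D_\beta-n_0D_\gamma,\qquad \dv\eta=D_\alpha-m_0D_\gamma,\qquad \xi(P_{\alpha_1})=\eta(P_{\beta_1})=1.
\end{equation}

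The maps $T_\lambda$ preserve the spectral data, since they preserve $k(x)\otimes M$. So does $\tau$, which replaces $\Psi(x)$ by ${}^t\Psi(qx)$. The maps $\sigma$ and $\iota$ act by $(\xi,\eta)\mapsto(\eta,\xi)$ and $(\xi,\eta)\mapsto(\xi^{-1},\xi^{-m_0}\eta)$. Therefore $\Phi_w$ keeps the curve $C$, renames $P_s$ as $P_{w(s)}$, and replaces $\xi,\eta$ by the unique functions which satisfy (\ref{eq:div}) for the new names. We call the resulting spectral data the {\it $w$-transform} of the old data.

\begin{lem}\label{lem:indep}
The $m+n+d-3$ free parameters and the $g$ functions $h_{ij}$ are algebraically independent on $\X_\C$. \sq
\end{lem}

\prf
For $\ell=1$ this is proved in Appendix \ref{app:aut}. Write $h^{(1)}$ for the coefficients in that case. A maximal minor of the Jacobian matrix of $(p,h^{(1)})$ is nonzero and has integer coefficients. So these functions stay independent modulo all large primes $\ell$.

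Now let $q$ have order $\ell$. Modulo the prime $(1-q)$ of $\Z[q]$ we have $\Psi\equiv A^\ell$, and so $h_{ij}\equiv(h^{(1)}_{ij})^\ell$. An algebraic relation over $\Q(q)$, scaled to be primitive at this prime, would reduce to a nontrivial relation.
\qed

\subsection{Linearization}

Let $\wt C$ be the curve $f(x^\ell,\eta)=0$ in ${\mathbb P}(1,n_0,\ell m_0)$. The map $\pi:\wt C\to C$ is a cyclic cover with group generated by $\rho:x\mapsto qx$. It is totally ramified over $D_\beta+D_\gamma$ and \'etale elsewhere. For $s\in S_\beta\cup S_\gamma$, let $\wt P_s$ be the point over $P_s$. Let $\wt P_{\alpha_i}$ be the point $(x,\eta)=(\alpha_i,0)$, and let $\wt D_\alpha,\wt D_\gamma$ be the sums over the blocks.

\begin{lem}\label{lem:bundle}
Suppose that $k$ is algebraically closed, $C$ is smooth, and the $P_s$ are distinct. For a module $M$ with spectral polynomial $f$, there is a unique line bundle $\cL$ on $\wt C$ with $M_j=H^0(\cL((j+1)\wt D_\gamma))$, compatibly with $x$ and $\eta$. The modification $E_s$ replaces $\cL$ by $\cL(-\wt P_s)$, and $y$ induces an isomorphism
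\begin{equation}\label{eq:rho}
\rho^*\cL\simeq\cL(m_0\wt D_\gamma-\wt D_\alpha).
\end{equation}
\sq
\end{lem}

\prf
The Rees module $\bigoplus_jM_jt^j$ is free of rank $n$ over the polynomial ring in $t$ and $xt^{n_0}$, and it is killed by the homogenization of $f$. The curve $\wt C$ avoids the singular points of the weighted plane, and $t$ cuts out $\wt D_\gamma$ on it. So the Rees module defines a torsion free sheaf of rank one on the smooth curve $\wt C$. We call this sheaf $\cL(\wt D_\gamma)$. By freeness, the Rees module is its full module of twisted sections.

The eigenline used to define $E_s$ is the fibre at $\wt P_s$. Finally, $y$ is $\rho$-semilinear, has weight $m_0$, and is bijective on $\gr_jM$ for large $j$. Its cokernel $M/yM$ is the sum of the fibres over $\wt D_\alpha$. This gives (\ref{eq:rho}).
\qed

Put $K=\C(p,h)\subset\C(\X)$. Let $Z$ be the generic fibre of $(p,h)$ on $\X_\C$. It is a $K$-variety of dimension $g$ with function field $\C(\X)$. From now on $C$ is the spectral curve over $K$, and $J$ is its Jacobian. By Lemmas \ref{lem:MW} and \ref{lem:End} in the appendix,
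\begin{equation}\label{eq:MW}
J(K)=\Lambda\ \ \mbox{via}\ \ \lambda\mapsto\sum_s\lambda_sP_s,\qquad {\rm End}_KJ=\Z.
\end{equation}

\begin{prop}\label{prop:torsor}
The variety $Z$ is $K$-birational to a torsor $\cP$ under $J$, on which $T_\lambda^\ell$ acts as translation by $\lambda$. If $\ell>1$, the class of $\cP$ in $H^1(K,J)$ has order exactly $\ell$. \sq
\end{prop}

\prf
Let $M,M'$ be two points of $Z(\overline K)$, with line bundles $\cL,\cL'$. Their spaces of rational sections are lines over $\overline K(\wt C)$. Each carries a $\rho$-semilinear operator $y$ with $y^\ell=\eta$. By Hilbert's Theorem 90, we may identify the two lines compatibly with $y$. Then $\cL'=\cL(\wt E)$ for some divisor $\wt E$.

Both modules have the same $\wt D_\alpha$, so comparing the images of $y$ shows that $\wt E$ is $\rho$-invariant. Hence
\[
\wt E=\pi^*E+\sum_{s\in S_\beta\cup S_\gamma}a_s\wt P_s,\qquad 0\le a_s<\ell .
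\]
Functions on $C$ commute with $x$ and $y$, so twisting by $\pi^*E$ does not change the parameters. The remaining twist multiplies $p_s$ by $q^{a_s}$. Thus all $a_s$ vanish. The modules have equal degrees, so $\deg E=0$.

The map $\pi^*$ is injective on $J$, because $\pi$ has a totally ramified point. If $\cL\simeq\cL'$, then $E$ is the divisor of a function on $C$, and multiplication by that function identifies $M$ with $M'$. By Lemma \ref{lem:chart}, the morphism $Z\to\Pic(\wt C)$ is therefore injective on geometric points. Its image lies in a single coset $\cP$ of $\pi^*J$.

Since $\dim Z=g$ and the characteristic is zero, $\cP$ is the closure of the image, it is defined over $K$, and $Z\to\cP$ is birational. By Lemma \ref{lem:bundle}, $E_s^\ell$ twists by $-\pi^*P_s$. This proves the first assertion.

The norm maps $\cP$ to a component of $\Pic(C)$, equivariantly for multiplication by $\ell$ on $J$. That component has a $K$-point because $C$ has one. So $\ell[\cP]=0$.

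Suppose that $\ell>1$ and that $\cP$ has a $K$-point. Since $\wt C$ has a $K$-point, this class contains a divisor $\wt E$ defined over $K$. The relation (\ref{eq:rho}) holds on the whole coset, because $\rho^*$ fixes $\pi^*J$. Hence there is $a\in K(\wt C)$ with
\[
\dv a=\rho^*\wt E-\wt E+\wt D_\alpha-m_0\wt D_\gamma .
\]
Its norm $N(a)$ has the same divisor on $C$ as $\eta$. The function $a$ is a unit at the fixed point $\wt P_{\beta_1}$. Scaling it to take the value $1$ there, we obtain $N(a)=\eta$.

On the other hand, (\ref{eq:f}) can be solved for $h_{11}$. So $K(\wt C)$ is the field of rational functions in $x$, $\eta$, the free parameters and the remaining $h_{ij}$, and $\rho$ moves only $x$. The $\eta$-adic valuation of any norm is then divisible by $\ell$, a contradiction.
\qed

\begin{cor}\label{cor:aut}
Let $0\ne\lambda\in\Lambda$.

(i) The field of rational invariants of $T_\lambda^\ell$ is $K$.

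(ii) Let $\chi\in{\rm Bir}(\X_\C)$ fix $p$ and $h$. If $\ell=1$, assume also that $\chi$ commutes with $T_\lambda$. Then $\chi=T_{\ell\mu}$ for some $\mu\in\Lambda$. \sq
\end{cor}

\prf
By (\ref{eq:MW}), $J$ is simple over $K$ and $\lambda$ has infinite order. So the multiples of $\lambda$ are Zariski dense in $J$, which gives (i).

In (ii), $\chi$ is a birational self-map of $\cP$ over $K$, and hence an automorphism. Its linear part is $\pm1$ by (\ref{eq:MW}). Suppose that it is $-1$. For $\ell>1$ this gives $[\cP]=-[\cP]$, contrary to Proposition \ref{prop:torsor}. For $\ell=1$ it gives $\chi T_\lambda\chi^{-1}=T_{-\lambda}\ne T_\lambda$. So $\chi$ is translation by a point of $J(K)=\Lambda$.
\qed

\section{Proof of the classification}\label{sec:proof}

In this section $q\in\C$ is transcendental.

\subsection{Two rigidity statements}

Finitely many birational maps over $\C$, together with their inverses and finitely many identities among them, are defined over a finitely generated $\Q[q^{\pm1}]$-subalgebra $R\subset\C$. After inverting one element of $R$, every homomorphism $v:R\to\overline\Q$ specializes them to birational maps satisfying the same identities. We denote specialization by a subscript $v$.

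Let $\Sigma$ be the set of those $v$ for which $v(q)$ has large prime order $\ell=\ell(v)$. Since $q$ is transcendental, $\Sigma$ is dense in ${\rm Spec}\,R$. This remains true when the lower bound on $\ell$ is raised.

\begin{lem}\label{lem:power}
If $c\in R^*$ satisfies $v(c)^{\ell(v)}=1$ for all $v\in\Sigma$, then $c\in q^{\Z}$. \sq
\end{lem}

\prf
The points $(v(q),v(c))$, for all $v:R\to\overline\Q$, contain a dense open subset of their closure $V\subset\G^2$. The hypothesis excludes $V=\G^2$. So $V$ is the curve given by the minimal polynomial $Q(q,t)$ of $c$ over $\Q(q)$. For a root of unity $\zeta$ of large prime order $\ell$, the roots of $Q(\zeta,t)$ are distinct $\ell$-th roots of unity.

An irreducible curve in $\G^2$ with infinitely many torsion points is a torsion coset of a subtorus \cite{Lang}. Hence $c^a=q^b$ for some integers $a\ge1$ and $b$. For $\ell>a$, distinct $\ell$-th roots of unity have distinct $a$-th powers. So $\deg_tQ=1$, and $c=\pm q^{e}$ with $e\in\Z$. The sign is $+$ because $\ell$ is odd.
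\qed

\begin{prop}\label{prop:rigid}
Let $\chi\in{\rm Bir}(\X)$ be defined over $R$. If $\chi_v$ fixes $p$ and $h$ for all $v\in\Sigma$, then $\chi$ is the identity. \sq
\end{prop}

\prf
By Corollary \ref{cor:aut}, $\chi_v=T_{\ell\mu(v)}$ at $q=v(q)$. By density, it suffices to show that $\mu(v)=0$ when $\ell(v)$ is large. Suppose instead that for each $\ell$ in an infinite set $I$ of primes there is a $v$ with $\ell(v)=\ell$ and $\mu_\ell:=\mu(v)\ne0$.

Let $\delta$ bound the degrees of the numerators and denominators of the coordinates of $\chi^{\pm1}$. Then $T_{\pm\ell\mu_\ell}$ obeys the same bound over $\Q(v(q))$. By Proposition \ref{prop:good}, we may reduce modulo the prime $1-v(q)$. Reduction does not raise degrees. So the autonomous maps $T_{\pm\ell\mu_\ell}$, with $q=1$ over $\F_\ell$, obey the bound $\delta$ for all $\ell\in I$.

Let $\F$ be a nonprincipal ultraproduct of the fields $\F_\ell$, $\ell\in I$. It has characteristic zero and embeds in $\C$. Because the degrees are bounded, the maps $T_{\ell\mu_\ell}$ define a birational map $\Theta$ of $\X$ over $\F$. This map fixes $p$ and $h^{(1)}$ and commutes with every autonomous $T_\lambda$, since each of these properties is a first order condition on finitely many coefficients. By the case $\ell=1$ of Corollary \ref{cor:aut}, $\Theta=T_\nu$ for some $\nu\in\Lambda$.

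It follows that $T_{\ell\mu_\ell-\nu}$ is the identity at $q=1$ over $\F_\ell$, for infinitely many $\ell\in I$. For large $\ell$, the generic point of $\X$ over $\F_\ell$ has generic spectral data and a smooth spectral curve (see the proof of Lemma \ref{lem:indep}). By Lemma \ref{lem:bundle}, the divisor attached to $\ell\mu_\ell-\nu$ is principal on that curve. Lemma \ref{lem:MW} holds in characteristic $\ell$, so $\nu=\ell\mu_\ell$. Thus a nonzero element of a lattice is divisible by infinitely many primes, which is impossible.
\qed

As a first consequence, we have
\begin{equation}\label{eq:rel}
\Phi_w\Phi_{w'}=\Phi_{ww'},\qquad \Phi_wT_\lambda=T_{\varepsilon(w)w\lambda}\Phi_w .
\end{equation}
Indeed, the two sides of each relation act in the same way on $p$, by (\ref{eq:Phi}). They also act in the same way on the spectral data at every root of unity of large prime order. So Proposition \ref{prop:rigid} applies to their quotient. For the same reason, $\Phi_w$ is independent of the chosen word.

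\subsection{Proof of Theorem \ref{thm:main}}

By (\ref{eq:rel}), the maps listed in the theorem conjugate $T_\lambda$ to $T_{\lambda'}$. Conversely, suppose that $\varphi T_\lambda=T_{\lambda'}\varphi$. Then $\lambda'\ne0$. Choose $R$ as above.

\medskip\noindent
{\it Step 1: specialization.} For $v\in\Sigma$, the map $\varphi_v$ conjugates $T_\lambda^\ell$ to $T_{\lambda'}^\ell$. By Corollary \ref{cor:aut}(i), $\varphi_v^*$ maps $K'$ onto $K$. With these fields identified, $\varphi_v$ is a birational map $\cP\dashrightarrow\cP'$. It is therefore an isomorphism, and $J\simeq J'$ over $K$. By Proposition \ref{prop:Torelli}, there is a block bijection $w(v)$ such that $\Phi_{w(v)}^{-1}\varphi_v$ fixes $p^\ell$ and $h$. In particular, this map multiplies each $p_s$ by an $\ell$-th root of unity.

\medskip\noindent
{\it Step 2: $w(v)$ is constant.} There are finitely many block bijections, so one of them, say $w$, equals $w(v)$ on a dense subset of $\Sigma$. Put $\psi=\Phi_w^{-1}\varphi$. The function $c_s=\psi^*p_s/p_s$ becomes constant on $\X$ at a dense set of specializations. Hence it is constant, and after localizing $R$ we may assume $c_s\in R^*$.

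Now take any $v\in\Sigma$ and put $u=w(v)^{-1}w\in W$. Then $\Phi_u$, specialized at $v$, multiplies each parameter by a constant. For distinct $s,t$ in one block, the ratios $p_s/p_t$ are pairwise non-proportional functions on $\X$. So by (\ref{eq:Phi}), $u$ fixes each such ordered pair if $\varepsilon(u)=1$, and reverses it if $\varepsilon(u)=-1$. In either case $u$ preserves $S_\alpha$ and $S_\beta$, since $m,n\ge2$. Hence $\varepsilon(u)=1$, and $u$ is the identity.

\medskip\noindent
{\it Step 3: removal of a translation.} We now know that $\psi_v$ fixes $p^\ell$ and $h$ for every $v\in\Sigma$. Lemma \ref{lem:power} gives $c_s=q^{\nu_s}$ with $\nu_s\in\Z$. The normalization and the relation $\prod_sp_s=(-1)^{mn}$ give $\nu_{\alpha_1}=\nu_{\beta_1}=0$ and $\sum_s\nu_s=0$. So $\nu\in\Lambda$.

The map $T_\nu^{-1}\psi$ fixes $p$, and its specializations fix $h$. By Proposition \ref{prop:rigid} it is the identity. Thus $\varphi=\Phi_wT_\nu$, and (\ref{eq:rel}) gives $\lambda'=\varepsilon(w)w\lambda$.
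\qed

By Step 2, the action of $\Phi_wT_\nu$ on the parameters determines $w$, and then $\nu$. Together with (\ref{eq:rel}) and the theorem, this proves Corollary \ref{cor:group}.

\begin{rem}
Allowing algebraic functions of the parameters makes no further directions equivalent. Suppose that $\varphi$ conjugates lifts of $T_\lambda$ and $T_{\lambda'}$ to the pullbacks of $\X$ and $\X'$ under irreducible finite covers of the parameter spaces. After specialization, some power of the lift of $T_\lambda^\ell$ acts trivially on the cover. Appendix \ref{app:curve} is valid over any extension of $\C(p)$. So Step 1 and the first paragraph of Step 2 apply, and $\varphi$ acts on the parameters like some $\Phi_w$ up to constant factors. Comparing the shifts of the parameters gives $\lambda'=\varepsilon(w)w\lambda$. \sq
\end{rem}

\section{Application to the $q$-Garnier system}\label{sec:Gar}

In this section $(m,n)=(2N+2,2)$, so that $g=N\ge2$, and $q$ is transcendental.

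\subsection{The directions of Nagao and Yamada}

A module of degree $0$ with $M_{-1}=0$ is now a $2\times2$ polynomial matrix of degree $N+1$, up to constant conjugation. This is Sakai's matrix. The $\alpha_i$ are the zeros of its determinant. The $\beta_j$ and $\gamma_k$ are the eigenvalues $\theta_j$ and $\kappa_k$ of its constant and leading coefficients.

A deformation by a rational gauge matrix is determined by its shift of the generic parameters, so it equals the corresponding $T_\lambda$. To see this, let $A'(x)B(x)=B(qx)A(x)$, where $A$ and $A'$ have the same parameters. Suppose that $x_0$ and $x_1=q^ax_0$, with $a\ge0$, are the first and last poles of $B$ in a $q$-orbit in $\C^*$. Then $x_0/q$ and $x_1$ are both zeros of $\det A$, which is impossible. Comparing the leading terms at $0$ and $\infty$ shows that $B$ has order $0$ at both points. So $B$ is constant.

We write a direction as $\lambda=(u\,|\,k,l)$, where
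\[
u=(\lambda_{\alpha_i})\in\Z^{2N+2}/\Z(1,\ldots,1),\qquad k=\lambda_{\beta_1}-\lambda_{\beta_2},\qquad l=\lambda_{\gamma_1}-\lambda_{\gamma_2}.
\]
These data determine $\lambda$. They are subject only to the condition that $\sum_iu_i+k+l$ is even. The parameters of \cite{NY17} are
\[
(a_1,\ldots,a_{N+1},b_1,\ldots,b_{N+1})=(\alpha_i),\quad c_1=\kappa_1,\quad c_2=\kappa_2/q,\quad d_j=\theta_j\Big/\prod_i(-a_i).
\]
With unit vectors ${\bf e}_i$, the four directions of that paper are as follows.
\[
\begin{array}{l|l|l}
T_1\ \mbox{(inverse of Sakai's)}&T_{a_1}^{-1}T_{b_1}^{-1}&(-{\bf e}_1-{\bf e}_{N+2}\,|\,0,0)\\
T_2&T_{a_1}^{-1}T_{a_2}^{-1}T_{b_1}^{-1}T_{b_2}^{-1}&(-{\bf e}_1-{\bf e}_2-{\bf e}_{N+2}-{\bf e}_{N+3}\,|\,0,0)\\
T_3\ \mbox{(Suzuki's)}&T_{c_1}T_{d_1}&(0\,|\,{-1},1)\\
T_4&T_{a_{N+1}}^{-1}T_{c_1}^{-1}&(-{\bf e}_{N+1}\,|\,0,-1)
\end{array}
\]

\subsection{Relation to Suzuki's system}

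\begin{cor}\label{cor:Gar}
(i) Two directions give birationally conjugate evolutions if and only if they are related by permutations of $u$, sign changes of $k$ and $l$, and the map $(u\,|\,k,l)\mapsto(-u\,|\,l,k)$.

(ii) For nonzero integers $a$ and $b$, the maps $T_3^a$ and $T_1^b$ are not conjugate.

(iii) The maps $T_1,\ldots,T_4$ are pairwise non-conjugate, except that $T_1$ and $T_2$ are conjugate when $N=2$.

(iv) Among $T_1,\ldots,T_4$, only $T_4$ is not conjugate to its inverse. \sq
\end{cor}

\prf
Assertion (i) is Theorem \ref{thm:main} for $W=\mathfrak S_{2N+2}\times(\mathfrak S_2\wr\mathfrak S_2)$. The condition $u=0$ is invariant under $W$, which gives (ii).

The unordered pair $\{|k|,|l|\}$ is also invariant, and it separates $T_3$ and $T_4$ from each other and from $T_1,T_2$. For $T_1$ and $T_2$, the vector $u$ takes two values, with multiplicities $\{2,2N\}$ and $\{4,2N-2\}$ respectively. These agree only for $N=2$. In that case
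\[
{\bf e}_1+{\bf e}_2+{\bf e}_4+{\bf e}_5\equiv-{\bf e}_3-{\bf e}_6 \pmod{(1,\ldots,1)},
\]
so (i) gives the conjugacy. This proves (iii).

Finally, the orbit of $T_4$ consists of the directions $(-{\bf e}_i\,|\,0,\pm1)$ and $({\bf e}_i\,|\,{\pm1},0)$. It does not contain $({\bf e}_{N+1}\,|\,0,1)$. The other three directions are related to their negatives by the operations in (i).
\qed

\begin{rem}
For this type, $\Lambda\rtimes W$ is an extended affine Weyl group of type $(A_{2N+1}+A_1+A_1)^{(1)}$, the symmetry found in \cite{OS}. Corollary \ref{cor:group} shows that there are no further B\"acklund transformations. The assumption $N\ge2$ is necessary, since for $N=1$ the symmetry grows to type $D_5^{(1)}$ \cite{Sakai01}. \sq
\end{rem}

\section{Summary}

For transcendental $q$ and order at least four, we have proved the following.
\begin{itemize}
\item Every birational equivalence between nontrivial evolutions of the $(m,n)$ reductions of the $q$-KP hierarchy is composed of evolutions, relabellings, the $q$-Laplace duality, transposition and inversion. In particular, $(m,n)\leftrightarrow(n,m)$ is the only coincidence between different types.
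\item The inequivalent variations of the $q$-Garnier system correspond exactly to the nonzero orbits of $W$ in $\Lambda$. Sakai's and Suzuki's systems lie in different orbits.
\end{itemize}
The proof does not cover algebraic values of $q$. It also treats the parameters as variables, so it does not address restrictions to special parameter values, such as the reductions to type $E_7^{(1)}$ in \cite{NY17}.

\appendix
\section{The generic spectral curve}\label{app:curve}

Let $k$ be a field containing parameters $p_s$ which are generic, subject only to $\alpha_1=\beta_1=1$ and $\prod_sp_s=(-1)^{mn}$. Let $K=k(h)$ with independent variables $h_{ij}$. Let $C$ be the curve (\ref{eq:f}) over $K$, and put $C^\times=C\setminus\{P_s\}$.

Up to scaling, $f$ is the generic polynomial with Newton polygon $\Delta$. So $C$ is smooth in characteristic $0$, and also in all large characteristics when $f$ is taken with $\ell=1$. Its regular differentials are spanned by $\xi^{i-1}\eta^{j-1}d\xi/f_\eta$ for $(i,j)\in\Delta^\circ$.

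By symmetry we assume $m\ge n$. Then $(1,1),(2,1)\in\Delta^\circ$. If $n\ge3$, then also $(1,2)\in\Delta^\circ$. Hence $C$ is hyperelliptic exactly when $n=2$, and in that case we write $P\mapsto\overline P$ for the involution. Only Lemma \ref{lem:MW} is needed in positive characteristic; elsewhere the characteristic is $0$.

\subsection{Divisors and endomorphisms}

The next two lemmas are of Franchetta type.\footnote{See \cite{Woolf} for Mordell--Weil groups of linear systems, and \cite{CG} for endomorphisms of Jacobians of hyperplane sections. We give direct proofs for our family.}

\begin{lem}\label{lem:MW}
(i) For any values of the $h_{ij}$ in an extension of $k$, the Laurent polynomial $f$ is irreducible.

(ii) Every unit on $C^\times$ has the form $c\,\xi^a\eta^b$ with $c\in K^*$.

(iii) The map $\lambda\mapsto\sum_s\lambda_sP_s$ is an isomorphism $\Lambda\to J(K)$. \sq
\end{lem}

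\prf
The Newton polygon of a proper factor is a Minkowski summand of $\Delta$. So it is a translate of $(e/d)\Delta$ with $0<e<d$. The boundary roots of the factor are indexed by a subset $S_1\subset S$, and they satisfy $\prod_{s\in S_1}p_s^\ell=\pm1$. But $S_1$ contains some and not all of the labels in $S_\gamma$. This contradicts genericity and proves (i).

Solving for $h_{11}$ shows that $O=k[\xi^{\pm1},\eta^{\pm1},h]/(f)$ is a polynomial ring over $k[\xi^{\pm1},\eta^{\pm1}]$. So $O$ is factorial, and its units are constant multiples of monomials. The coordinate ring of $C^\times$ is the localization of $O$ at $k[h]\setminus\{0\}$.

Since $f$ is monic in $\eta$, (i) implies that every prime element of $k[h]$ remains prime in $O$. This gives (ii). The localization is factorial, so $\Pic(C)$ is generated by the $P_s$. By (ii), the relations among them are generated by (\ref{eq:div}). These two divisors generate the vectors of degree zero which are constant on each block. As $C$ has a $K$-point, $J(K)=\Pic^0(C)$, and (iii) follows.
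\qed

\begin{lem}\label{lem:End}
${\rm End}_KJ=\Z$. \sq
\end{lem}

\prf
Let $V\subset\G^2\times\G^2$ be the open set of pairs $(Q,Q')$ at which the two vectors $(\xi^i\eta^j)_{(i,j)\in\Delta^\circ}$ are linearly independent. The equations $f(Q)=f(Q')=0$ for $h$ define a bundle of affine spaces over $V$. Its total space has trivial class group. Hence so does its generic fibre over the space of $h$, which is an open subset of $C\times C$.

The complement of this open subset consists of the curves $P_s\times C$ and $C\times P_s$, and of the pairs with the same canonical image. The latter form the diagonal and, if $n=2$, the graph of the involution. So these curves generate $\Pic(C\times C)$. Since $C$ has a $K$-point, every element of ${\rm End}_KJ$ comes from $\Pic(C\times C)$ \cite[\S6]{Milne}. The listed curves act as $0$, $1$ and $-1$.
\qed

\subsection{Rational points and reconstruction}

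\begin{lem}\label{lem:points}
If $n\ge3$, then $C(K)=\{P_s\}$. If $n=2$, then $C(K)=\{P_s\}\cup\{\overline P_{\alpha_i}\}$. \sq
\end{lem}

\prf
We may assume that $k$ is algebraically closed. Let $P\in C^\times(K)$. We first show that $\xi(P)$ and $\eta(P)$ are algebraically dependent over $k$.\footnote{This step is a version of Mumford's argument with $2$-forms \cite{Mumford}.} By Lemma \ref{lem:MW}, there is a function $a$ such that $\dv a-P$ is supported on the $P_s$.

We use the reciprocity law in Milnor $K$-theory \cite[\S7.4]{GS}. It states that the norms of the residues of an element of $K_3^M(K(C))$ at all closed points sum to zero in $K_2^M(K)$. For the symbol $\{a,\xi,\eta\}$, only $P$ and the $P_s$ contribute. The residue at $P$ is $\{\xi(P),\eta(P)\}$.

At $P_s$, complete $z_s$ to a basis $t_s,z_s$ of the group of monomials. Up to $2$-torsion, $\{\xi,\eta\}=\pm\{t_s,z_s\}$. So up to $2$-torsion the residue has the form $\{\,\cdot\,,z_s(P_s)\}$, with $z_s(P_s)\in k$. The map $d\log:K_2^M(K)\to\Omega^2_{K/k}$ kills these terms. We conclude that $d\xi(P)\wedge d\eta(P)=0$, which proves the dependence.

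The coordinates of $P$ are not both in $k$, since the $h_{ij}$ are independent. So the closure of $P$ over $k$ is an irreducible curve $\Gamma\subset\G^2$. The variety $\{(Q,h)\mid Q\in\Gamma,\ f(Q)=0\}$ is irreducible of dimension $g$. The point $P$ is a rational section of its projection to the space of $h$, so this projection is birational.

Let $H$ be the space of functions on $\Gamma$ spanned by $f_p$ and the interior monomials. We have shown that its generic member has exactly one moving zero. Hence $\dim H=2$, and every nonconstant ratio of two members has degree $1$ on $\Gamma$.

Suppose that $\xi$ is not constant on $\Gamma$. Then $\xi\eta$ and $\xi^2\eta$ form a basis of $H$, and $\xi$ has degree $1$. Some polynomial $f_p+c_1\xi\eta+c_2\xi^2\eta$ with $c_1,c_2\in k$ vanishes on $\Gamma$. By Lemma \ref{lem:MW}(i) it is the equation of $\Gamma$. Then $\xi$ has degree $n\ge2$, a contradiction.

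So $\Gamma$ is a line $\xi=c$. The ratio $f_p(c,\eta)/\eta$ has degree $n$ if $f_p(c,0)\ne0$, and degree $n-1$ otherwise. Hence $n=2$ and $c=\alpha_i^\ell$ for some $i$, that is, $P=\overline P_{\alpha_i}$.
\qed

\begin{prop}\label{prop:Torelli}
Let $C/K$ and $C'/K'$ be generic spectral curves of types $(m,n)$ and $(m',n')$. Identify $K'$ with $K$ by any field isomorphism. If $J\simeq J'$ over $K$, then the spectral data of $C'$ are the $w$-transform of those of $C$ for some block bijection $w$. \sq
\end{prop}

\prf
Since ${\rm End}_KJ=\Z$, the Jacobian has only one principal polarization over $K$. By Torelli's theorem, two curves of genus at least two over a perfect field are isomorphic over that field if their polarized Jacobians are \cite[\S12]{Milne}. So there is a $K$-isomorphism $C\to C'$. We may assume $m\ge n$ and $m'\ge n'$. We claim that the isomorphism can be chosen to map $\{P_s\}$ onto $\{P'_s\}$.

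If the curves are not hyperelliptic, this follows from Lemma \ref{lem:points}. Otherwise $n=n'=2$, and the isomorphism commutes with the involutions. Consider the classes $P-\overline P$ for $P\in C(K)$ with $P\ne\overline P$. Up to sign there are $m+d$ of them, namely those of the $P_{\alpha_i}$, of $P_{\beta_1}$ and, if $d=2$, of $P_{\gamma_1}$. They span $J(K)\otimes\Q$, which has dimension $m+d-1$. So they satisfy exactly one linear relation up to scalars. By (\ref{eq:div}), this relation is
\[
\sum_i(P_{\alpha_i}-\overline P_{\alpha_i})\sim0 .
\]
The isomorphism must carry it to the corresponding relation on $C'$. After composing with the involution if necessary, it therefore maps $\{P_{\alpha_i}\}$ onto $\{P'_{\alpha_i}\}$. The $K$-points other than these and their conjugates are the points of $D_\beta+D_\gamma$. This proves the claim.

Let $w$ be the resulting bijection of labels. By Lemma \ref{lem:MW}(ii), the pairs $(\xi,\eta)$ and $(\xi',\eta')$ are related by an invertible monomial substitution with coefficients in $K^*$. The blocks are distinguished by the values $(0,1)$, $(1,0)$, $(-n_0,-m_0)$ of $({\rm ord}\,\xi,{\rm ord}\,\eta)$. Hence $w$ is a block bijection. The functions $\xi',\eta'$ satisfy (\ref{eq:div}) for the new labels, and that is the definition of the $w$-transform.
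\qed

\section{Existence of the transformations}\label{app:aut}

Here we prove Proposition \ref{prop:good} and the case $\ell=1$ of Lemma \ref{lem:indep}. From Section \ref{sec:root} we use only Lemmas \ref{lem:f} and \ref{lem:bundle}, whose proofs depend on neither statement.

\subsection{The autonomous case}

Let $q=1$ in characteristic $0$, and take a curve (\ref{eq:f}) with generic data over an algebraically closed field. Every line bundle $\cL$ on $C$ defines a module by $M_j=H^0(\cL((j+1)D_\gamma))$. By Lemma \ref{lem:bundle}, the modules of degree $0$ correspond exactly to the points of $\Pic^{g-1}(C)$.

We show that a general $\cL\in\Pic^{g-1}(C)$ comes from $\X$.\footnote{This is the usual Baker--Akhiezer construction for periodic difference operators; see \cite{vMM}.} We may assume that $H^0(\cL(D))=0$ for any prescribed finite set of divisors $D$ of degree $0$. Read the indices of $\beta$ modulo $n$ and those of $\gamma$ modulo $d$. For $0\le i\le m$ and $j\ge1$, put
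\[
D_{i,j}=\sum_{a=1}^{i+j}P_{\gamma_a}-\sum_{a=1}^{i}P_{\alpha_a}-\sum_{a=1}^{j-1}P_{\beta_a}.
\]
This divisor has degree $1$, so $H^0(\cL(D_{i,j}))$ is spanned by one section $e_{i,j}$. By (\ref{eq:div}), we can choose these sections so that $e_{i,j+n}=xe_{i,j}$ and $e_{m,j}=ye_{0,j}$.

The sections $e_{i,j}$, $e_{i,j+1}$ and $e_{i+1,j}$ lie in the two dimensional space $H^0(\cL(D_{i,j}+P_{\gamma_{i+j+1}}))$. They span the lines of sections vanishing at $P_{\gamma_{i+j+1}}$, $P_{\beta_j}$ and $P_{\alpha_{i+1}}$ respectively. These three lines are distinct by our assumption on $\cL$. So $e_{i+1,j}$ is a combination of $e_{i,j}$ and $e_{i,j+1}$ with nonzero coefficients.

These coefficients form a matrix $X_{i+1}$ as in (\ref{eq:A}), and $y$ acts on $(e_{0,j})_{j=1}^n$ by $X_m\cdots X_1$. Evaluating at the boundary points shows that the labels agree. Thus generic data $(p,h)$ are attained on $\X$, which proves Lemma \ref{lem:indep} for $\ell=1$. By Lemma \ref{lem:chart}, the fibre over such data is a dense open subset of $\Pic^{g-1}(C)$.

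\subsection{Proof of Proposition \ref{prop:good}}

At $q=1$, the operation $T_\lambda$ is a translation of $\Pic^{g-1}(C)$. The relabellings, $\sigma$ and $\iota$ keep the curve and the class of $\cL$, and change only the labels and coordinates. Hence each of them sends the generic point of $\X$ to the generic point of the target. The map $\tau$ is a monomial isomorphism followed by a relabelling.

For variable $q$, each operation is built from kernels and images of matrices over the coordinate ring of $\X\times{\rm Spec}\,\Z[q^{\pm1}]$. Only finitely many steps of the filtration are involved. The ranks of these matrices are constant as long as the parameters which occur in each block are distinct. By Lemma \ref{lem:chart}, each operation is therefore a morphism on an open set containing the generic point of the fibre $q=1$ in characteristic $0$. The same holds for its inverse and for the two compositions.

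Apply this to a basis of $\Lambda$, to the relabellings, and to $\sigma$, $\iota$ and $\tau$. We obtain finitely many open sets, whose images in ${\rm Spec}\,\Z[q^{\pm1}]$ are open. Let $\mathcal B$ be the intersection of these images and of their transforms under $q\mapsto q^{-1}$. Over each point of $\mathcal B$ the generators are birational, and hence so are all their compositions.
\qed

\end{document}
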